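# An Arrhenius limit to fragile diffusion in mixtures of hard and penetrable spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mixtures of repulsive spheres that move by local Monte Carlo steps in two or more dimensions. We prove that, in every translation-invariant equilibrium state at low temperature, the activation energy of self-diffusion is at most the pressure times a fixed volume. This volume does not grow when the repulsion is made stronger, so a single bound covers penetrable spheres and strictly hard ones. On an isobar, any Vogel–Fulcher or other super-Arrhenius law for the diffusivity must therefore end, with or without polyamorphism. The proof moves a cavity through an arbitrary packing while conserving every species. It extends to hard cores with attractive tails.

## I. INTRODUCTION

A glass former is called strong if its diffusivity $D$ follows an Arrhenius law, and fragile if the activation energy $E(T)=k_BT\ln(D_0/D)$ keeps growing on cooling [1]. The usual descriptions of fragility, such as the Vogel–Fulcher law and the parabolic law [2], make $E(T)$ diverge. Some liquids, water among them [3], appear instead to turn from fragile to strong. Whether this is the exception or the rule is disputed [4,5].

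Jagla [6] found such a crossover in Monte Carlo simulations of a binary mixture of penetrable spheres. He traced it to weak polyamorphism: near a pressure $P_{cr}$, singly and doubly occupied positions coexist, and the extra particles hop over a fixed barrier. The same mixture with strict hard cores followed a Vogel–Fulcher law as far as it could be measured. Later simulations found the hopping crossover in other ultrasoft fluids [7], while the relaxation time of a binary hard-sphere mixture was best described by a divergence at finite pressure [8]. Some deeply cooled liquids simulated at constant volume approach Arrhenius behavior, and a recent review asks whether this persists on isobars [5].

Few exact results bear on the question. Osada [9] proved that identical Brownian particles with hard cores have $D>0$ at every activity, and Tanemura [10] studied a tagged particle under jump dynamics. Eckmann and Procaccia [11] argued against a finite-temperature singularity for soft potentials, explicitly excluding hard cores. To our knowledge, none of these works bounds $E(T)$. Quantitative bounds are known for kinetically constrained lattice gases, where $D$ can vanish faster than any power of the vacancy density [12–14].

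We prove here that $E(T)\le Pv_*$, where the volume $v_*$ is independent of temperature and stays fixed as the particles are made harder. This is the form suggested by the free-volume theory of Cohen and Turnbull [15], obtained as an inequality and with no assumption about the structure. It applies to both of Jagla's systems, and shows that the fragile law of the hard-core system must also end.

Our strategy, which combines a variational formula with a mobile group of vacancies, comes from the lattice literature [12,13,16]. Two obstacles must be overcome to use it here. The wall of a continuum cavity can lock like an arch. Also, a cavity moving through a mixture meets regions of different composition, although the dynamics conserves each species. Lemmas 2 and 3 remove these obstacles.

## II. THE MODEL

There are $K$ species in $\mathbb R^d$. The pair potentials $V_{ij}(r)\in[0,\infty]$ are nonincreasing and vanish for $r\ge\sigma$. Like particles have a core of radius $r_0$ and height $\varepsilon\in(0,\infty]$:

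$$V_{ii}(r)\ge\varepsilon\qquad\text{for } r<r_0. \tag{1}$$

This class includes hard spheres, harmonic spheres, truncated inverse powers, and hard cores with repulsive ramps or shoulders.

At rate $1/t_0$, each particle attempts a displacement uniform in a ball of radius $a\le\sigma$, which is accepted by the Metropolis rule. This is the particle move of Ref. [6], with random update times in place of sweeps and with no volume moves.

The penetrable model of Ref. [6] has $V_{ij}=\varepsilon_0(1-r/\sigma_{ij})(\sigma_{ij}/\bar r)^3$ for $r<\sigma_{ij}$, where $\sigma_{ij}/\bar r\in\{0.875,1,1.125\}$. It belongs to our class with

$$\sigma=1.125\,\bar r,\qquad r_0=0.4375\,\bar r,\qquad \varepsilon=\varepsilon_0/3,\qquad a=0.06\,\bar r.$$

Its hard-core counterpart has the same lengths and $\varepsilon=\infty$.

We work in any translation-invariant Gibbs state of the infinite system, with $\beta=1/k_BT$, activities $z_i$, partial densities $\rho_i$ and total density $\rho$. Expectation over the configuration $\eta$ is written $\mathbb E$. The state need not be unique, isotropic or ergodic. The pressure is given by $\beta P=\lim|\Lambda|^{-1}\ln Z_\Lambda$, where $Z_\Lambda$ is the grand partition function of a cube $\Lambda$ with empty surroundings.

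For a finite set $X$ of particles, let $W(X|\zeta)$ be its internal energy plus its interaction with the configuration $\zeta$. For one particle of species $i$ at $x$ we write $U_i(x|\zeta)$. Gibbs states satisfy the Georgii–Nguyen–Zessin identity [17]: for $g\ge0$,

$$\mathbb E\sum_{X\subset\eta}g(X,\eta\setminus X)=\int dX\,z^X\;\mathbb E\big[e^{-\beta W(X|\eta)}g(X,\eta)\big]. \tag{2}$$

Here $\int dX\,z^X$ sums over the particle numbers $n_i$ with weights $\prod_i z_i^{n_i}/n_i!$ and integrates over positions.

Tag a particle of species $s$, at position $x$, and call the remaining configuration $\omega$. Fix a direction and name it $e_1$. For a bounded measurable function $f$, put

$$F(x,\omega)=e_1\cdot x+f(\omega-x).$$

Let $\Gamma_F(x,\omega)$ be the sum, over all Monte Carlo moves of all particles, of the rate of the move times the squared change of $F$. The diffusivity along $e_1$ is given by the standard variational formula for reversible dynamics [16,18], which we take as its definition in infinite volume:

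$$2D=\frac{z_s}{\rho_s}\inf_f\mathcal E(f),\qquad \mathcal E(f)=\mathbb E\big[e^{-\beta U_s(0|\eta)}\,\Gamma_F(0,\eta)\big]. \tag{3}$$

The infimum is often restricted to local functions. A lower bound for all bounded $f$ covers that convention too.

## III. RESULTS

We begin with the main bound.

**Theorem 1.** *Let $d\ge2$, $A>0$ and $c_*>0$. There is a constant $\gamma$, depending only on $d$, $K$, $a/\sigma$, $r_0/\sigma$, $A$ and $c_*$, with the following property. In every translation-invariant Gibbs state with all mole fractions at least $c_*$ and with $k_BT\le P\sigma^d\le A\varepsilon$, every species and direction satisfies*

$$D\ \ge\ \frac{\sigma^2}{t_0}\,\exp\!\left(-\frac{\gamma P\sigma^d}{k_BT}\right). \tag{4}$$

Any fixed potential and pressure are covered by a suitable $A$. For hard cores the upper restriction on $P$ is empty. For the penetrable model, $A=10$ covers $P\le2.3\,\varepsilon_0/\bar r^3$, which includes $P_{cr}\simeq1.3\,\varepsilon_0/\bar r^3$.

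In the proof we set $\sigma=t_0=1$ and $p=\beta P\ge1$. The letter $C$ denotes positive constants that depend only on the parameters listed in the theorem. Since $p\ge1$, constant factors can be absorbed into $e^{Cp}$. Balls $B(x,r)$ are open, and $|B_r|$ is their volume. We fix an integer

$$R\ge\max(4/a,\ 3K+4),$$

which will be the radius of the cavity.

**Equilibrium estimates.** Copies of a cube $\Lambda$ of side $b$ do not interact when separated by corridors of unit width. Hence

$$Z_\Lambda\le e^{(b+1)^dp}. \tag{5}$$

Taking $b=1$ gives $z_i\le e^{2^dp}$. By Eq. (2), $\rho_i=z_i\,\mathbb E\,e^{-\beta U_i(0|\eta)}$, so

$$z_i(1-\rho|B_1|)\le\rho_i\le z_i.$$

Repulsion implies $p\le\sum_iz_i$, so some $z_i$ is at least $1/K$. Thus either $\rho\ge1/(2|B_1|)$ or $\rho\ge1/(2K)$. Altogether,

$$\rho_*\le\rho_i\le z_i\le e^{2^dp},\qquad \rho_*=c_*\min\Big(\frac1{2|B_1|},\frac1{2K}\Big). \tag{6}$$

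For an integer $m_0$ to be chosen, put

$$m=m_0(2R+1)^d+1,\qquad \pi_0=\rho_*e^{-4^dp}.$$

Let $L$ be the smallest multiple of 3 with $(L/3)^d\pi_0\ge2m$. Then $L\ge R$ and $L^d\le2\cdot6^dm/\pi_0$. Put $\ell=(d+2)L$.

Tile space with blocks of side $L$ centered on the *sites* of $L\mathbb Z^d$, and tile each block with unit cubes. We use three definitions.

- A unit cube is *crowded* if it contains more than $m_0$ particles of some species.
- A block is *regular* if it contains no crowded cube and at least $m$ particles of each species.
- A site $v$ is *good* if all blocks meeting $B(v,\ell)$ are regular, and *bad* otherwise.

**Lemma 1.** *One can choose $m_0\le C$ so that any $k$ given sites are all bad with probability at most $2^{-10k}$. With this choice, $m\le C$ and $\ell\le e^{Cp}$.*

*Proof.* Condition on the exterior of a cube of side 3. The configuration with one particle of species $i$ in the central unit cube, and nothing else, has total weight $z_i$. The conditional partition function is at most $e^{4^dp}$, by repulsion and Eq. (5). So the cube contains species $i$ with probability at least $\pi_0$.

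Reveal such cubes one at a time. Given the exterior of a block, its number of $i$-particles then dominates a binomial variable of mean at least $2m$. By Chebyshev's inequality, this number is below $m$ with probability at most $2/m$.

Next divide a unit cube into $J\le C$ subcubes of diameter less than $r_0$. Among $n$ particles of one species, at least $n(n/J-1)/2$ pairs share a subcube. Given everything else, the probability of having $n$ such particles is therefore at most

$$\frac{z_i^n}{n!}\,e^{-\beta\varepsilon n(n/J-1)/2}.$$

Now $\beta\varepsilon\ge p/A$. If $n>m_0\ge J[1+2A(2^d+4^d)]$, the last expression is at most $e^{-4^dp}/n!$. A unit cube is thus crowded with conditional probability at most $Ke^{-4^dp}/m_0!$.

It follows that a block, given its exterior, is irregular with probability at most

$$q_0=\frac{2K}{m}+\frac{2\cdot6^dKm}{\rho_*\,m_0!}.$$

This does not depend on $p$, and it tends to zero as $m_0\to\infty$.

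Each site depends on at most $\nu=(2d+5)^d$ blocks. Among any $k$ sites, at least $k/\nu$ depend on disjoint sets of blocks. Successive conditioning bounds the probability in the lemma by $(\nu q_0)^{k/\nu}$, which is at most $2^{-10k}$ for large enough $m_0$. ∎

**Leaving the wall of a cavity.** A particle on the concave wall of a cavity may approach its neighbors when it starts to move inward. If the cavity is large, one Monte Carlo step takes it past this obstruction. Put $\kappa=a^2/20$.

**Lemma 2.** *Let $y$ lie on the surface of a ball of radius $R$, with inward normal $\hat n$, and let $w$ lie outside the open ball. If $y'$ is within $\kappa$ of $y+\tau\hat n$ for some $a/2\le\tau\le R$, then*

$$|y'-w|\ge\min(|y-w|,1).$$

*In particular, $V_{ij}(|y'-w|)\le V_{ij}(|y-w|)$.*

*Proof.* Write $r=|y-w|$ and $\hat r=\min(r,1)$. The condition $|w-y-R\hat n|\ge R$ reads $2\hat n\cdot(w-y)\le r^2/R$. Since $1/R\le\tau/2$,

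$$|y+\tau\hat n-w|^2\ \ge\ \Big(1-\frac\tau R\Big)r^2+\tau^2\ \ge\ \hat r^2+\frac{\tau^2}{2}\ \ge\ \hat r^2+\frac{a^2}{8}\ \ge\ (\hat r+\kappa)^2 .$$

The triangle inequality completes the proof. ∎

**Moving the cavity.** Fix a configuration $\eta$, which does not include the tagged particle. Divide space into cubic *cells* of side $\delta$, where $1/\delta\le C$ is an integer and $2\sqrt d\,\delta<\kappa$. A *state* $\Sigma$ specifies:

- a set $I$ of species, for each of which one extra particle, a *passenger*, is carried;
- a set $X\subset\eta$ of *holes*, containing $m$ particles of species $i$ if $i\notin I$, and $m+1$ if $i\in I$;
- one cell for the tagged particle and one for each passenger.

The particles of $\eta\setminus X$ are called *present*. A *realization* of $\Sigma$ consists of the present particles and of a set $M$, formed by the tagged particle and the passengers placed anywhere in their cells. Its energy relative to $\eta$ is

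$$H=W(M|\eta\setminus X)-W(X|\eta\setminus X). \tag{7}$$

The state is *admissible* if $H\le0$ for every realization. In particular, admissible states have no overlapping hard cores.

A *step* leads from one admissible state to another by moving one particle into a cell, with a displacement less than $a$ in all realizations. The moving particle is either a member of $M$, or a present particle that becomes a passenger and leaves a hole. A *path* is a sequence of steps, each traversed in either direction.

For a site $v$, let $\Sigma_v$ be the state with no passengers, with the tagged particle in the cell containing $v$, and with holes at the $m$ particles of each species nearest to $v$. These holes are almost surely unique.

**Lemma 3.** *If $v$ is good and $v'$ is a nearest-neighbor site, then $\Sigma_v$ and $\Sigma_{v'}$ are joined by a path whose holes and cells all lie in $B(v,\ell)$.*

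With one species the idea is simple. As the cavity advances, one particle enters the set of the $m$ nearest whenever another leaves, and the first is carried to the position of the second. In a mixture, the $m$ nearest particles of a scarce species may be far away. The cavity must then make an excursion to reach them, and the proof organizes these excursions.

*Proof.* A *cavity at $x$* is a ball $B(x,R)$ containing no present particle. We call $M$ *parked* if the tagged particle is in the cell containing $x$ and passenger $i$ is in the cell containing $x+3ie_1$. Parked particles interact with nothing, so such a state is admissible.

The following three operations can be carried out by paths. Curves are followed by hops between touching cells, so that each particle stays within $\kappa$ of its nominal position.

1. *Translation.* Move $x$ along a segment on which $B(x,R)$ remains a cavity. Use increments shorter than $\delta$ and update the cells one at a time. The particles of $M$ remain out of range of each other and of the wall.

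2. *Pickup.* Let $y$ be a present particle of species $i\notin I$ on the surface of the cavity. Jump it into the cell containing $y+(a/2)\hat n$ and follow the radius to depth 2. It is out of range of the parked particles, so Lemma 2 gives
$$W(M|\eta\setminus X)\le U_i(y|\eta\setminus X)\le W(X|\eta\setminus X),$$
where $X$ now includes $y$. Next move it along the sphere of radius $R-2$ about $x$ to the point $x+3ie_1+he_2$ with $h>0$. Then move it parallel to $e_2$ to its parking place. On these last two legs it interacts with nothing. This is where $d\ge2$ is needed.

3. *Delivery.* Reverse a pickup, placing a passenger in a hole of its species on the surface of the cavity.

Let $r_i(x)$ be the distance from $x$ to the $m$th nearest particle of species $i$ in $\eta$. It is continuous in $x$. Let $\mathcal U$ be the closed ball of radius $(1+\sqrt d)L$ about $v$.

For $x\in\mathcal U$, the ball $B(x,R)$ meets at most $(2R+1)^d$ unit cubes, none of them crowded. Hence $r_i(x)\ge R$. For $x$ on the segment $[v,v']$, regularity of the two blocks gives $r_i(x)\le\sqrt d\,L$, so $B(x,r_i(x))\subset\mathcal U$.

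For a set $S$ of species put $r_S=\max_{i\in S}r_i$, with $r_\emptyset=R$. We introduce three more terms.

- A state is *$S$-centered at $x$* if $M$ is parked in a cavity at $x$ and, for each $i\in S$, there is no passenger $i$ and the $i$-holes are $m$ particles nearest to $x$. Ties may be resolved in any way.
- A ball is *$S$-clear* if every present particle inside it has its species in $S$.
- An *$S$-motion* is a sequence of the three operations in which only species in $S$ are picked up or delivered.

Starting from a state that is $S$-centered at $x$, we prove two statements by induction on $|S|$.

**(a)** Suppose that $B(x',r_S(x'))$ is $S$-clear and contained in $\mathcal U$ for every $x'$ on a segment $[x,x'']$. Then an $S$-motion leads to an $S$-centered state at $x''$, with any prescribed resolution of ties. The cavity stays within the union of these balls.

**(b)** Suppose that $B(x,r)\subset\mathcal U$ is $S$-clear, that $r\ge r_S(x)$, and that $y$ lies on its surface. Then an $S$-motion, with the cavity inside $B(x,r)$ throughout, brings the surface of the cavity to $y$.

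For $S=\emptyset$ both are translations. Assume them for all proper subsets of $S$.

*Proof of (a).* Differences of squared distances to particles are affine along the segment, and only finitely many particles lie in $\mathcal U$. So the segment splits into finitely many closed intervals, on each of which one choice of nearest particles is valid throughout. On each interval we translate the cavity. This is allowed because $R\le r_i(x')$ for $i\in S$ and because $B(x',r_S(x'))$ is $S$-clear.

It remains to pass between two valid choices at a single point $x'$. For species $i$ they differ only on the sphere of radius $r=r_i(x')$. It therefore suffices to move a present $i$-particle $y$ on this sphere into an $i$-hole $y'$ on the same sphere. Put

$$S'=\{j\in S\setminus\{i\}:\ r_j(x')\le r\}.$$

The ball $B(x',r)$ is $S'$-clear. Indeed, it contains no present particle of species $i$, none of a species in $S$ with $r_j(x')>r$, and none of a species outside $S$. The state is also $S'$-centered at $x'$.

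Use (b) for $S'$ to reach $y$, pick it up, and run the $S'$-motion backward. The backward motion is allowed because $y$ is outside the open ball $B(x',r)$ and passenger $i$ has its own parking place. In the same way, reach $y'$, deliver the passenger, and return. The exchange is complete, and all other holes are as before.

*Proof of (b).* Move $x'$ from $x$ toward $y$ until, for the first time,

$$|x'-x|+r_S(x')=r.$$

Such a point exists by continuity, since the left side is at most $r$ at $x$ and exceeds $r$ at $y$. Up to that point $B(x',r_S(x'))\subset B(x,r)$, so (a) applies.

The final ball $B(x',r_S(x'))$ has $y$ on its surface. Choose $i\in S$ with $r_i(x')=r_S(x')$. This ball contains no present particle of species $i$, so it is $(S\setminus\{i\})$-clear. Statement (b) for $S\setminus\{i\}$ finishes the motion.

The lemma is statement (a) for the set of all species and the segment $[v,v']$. All holes and cells used lie in $\mathcal U\subset B(v,\ell)$. ∎

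**From paths to diffusivity.** Fix a bounded $f$. Let $G(\Sigma)$ be the average of $F$ over the realizations of $\Sigma$, with the particles of $M$ independent and uniform in their cells.

**Lemma 4.** *For nearest-neighbor sites $v$ and $v'$,*

$$\mathbb E\Big[\mathbf 1_{\{v\text{ good}\}}\big(G(\Sigma_{v'})-G(\Sigma_v)\big)^2\Big]\le e^{Cp}\,\mathcal E(f). \tag{8}$$

*Proof.* Write $B=B(v,\ell)$. If $v$ is good, $B$ contains at most $N_*=Km_0(2\ell+1)^d$ particles of $\eta$. The number of states with holes and cells in $B$ is then at most

$$(N_*+1)^{K(m+1)}\,(|B|\delta^{-d}+1)^{K+1}\le e^{Cp}.$$

Erase the loops from the path of Lemma 3. Its length is then at most $e^{Cp}$, and the Cauchy–Schwarz inequality gives

$$\big(G(\Sigma_{v'})-G(\Sigma_v)\big)^2\le e^{Cp}\sum_{\text{steps in }B}(\Delta G)^2. \tag{9}$$

By Jensen's inequality, $(\Delta G)^2$ for a step from $\Sigma$ is at most the average of $(\Delta F)^2$ over the realization of $\Sigma$ and the landing point. Let $H$ and $H'$ be the energies (7) before and after the move. Admissibility implies

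$$e^{-\beta H}\min\big(1,e^{-\beta(H'-H)}\big)=\min\big(e^{-\beta H},e^{-\beta H'}\big)\ge1. \tag{10}$$

Distinct steps from $\Sigma$ differ in the moving particle or in the landing cell. Their total contribution is therefore at most $|B_a|\delta^{-d}$ times the average of $e^{-\beta H}\Gamma_F$ over the realizations of $\Sigma$.

Summing over states turns these cell averages into integrals over $B$. For good $v$ we obtain

$$\sum_{\text{steps in }B}(\Delta G)^2\le C\sum_{\substack{X\subset\eta\cap B\\|X|\le K(m+1)}}e^{\beta W(X|\eta\setminus X)}\,g(\eta\setminus X), \tag{11}$$

where

$$g(\zeta)=\sum_I\int_Bdx\int_{B^I}dY\;e^{-\beta W(Y|\zeta)}\,h_x(\zeta\cup Y),$$

$$h_x(\omega)=\mathbf 1_{\{|\omega\cap B|\le N_*\}}\;e^{-\beta U_s(x|\omega)}\,\Gamma_F(x,\omega).$$

Here $Y$ denotes the passengers. The indicator may be inserted because there are fewer passengers than holes.

Apply Eq. (2) to the sum over $X$. The factor $e^{\beta W}$ cancels the Boltzmann weight, which is why the strength of the repulsion drops out. The expectation of the right side of Eq. (11) is at most

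$$C\sum_{k\le K(m+1)}\frac{\big(|B|\sum_iz_i\big)^k}{k!}\;\mathbb E\,g(\eta)\ \le\ e^{Cp}\,\mathbb E\,g(\eta).$$

Now apply Eq. (2) in the opposite direction to the passengers. If $N_i$ is the number of $i$-particles of $\eta$ in $B$, then

$$\mathbb E\int_{B^I}dY\,e^{-\beta W(Y|\eta)}h_x(\eta\cup Y)=\mathbb E\Big[h_x(\eta)\prod_{i\in I}\frac{N_i}{z_i}\Big]\le\Big(\frac{N_*}{\rho_*}\Big)^K\mathcal E(f).$$

The last step uses Eq. (6) and translation invariance. Thus $\mathbb E\,g\le e^{Cp}\mathcal E(f)$, and Eq. (8) follows. ∎

*Proof of Theorem 1.* We use disjoint crossings, as in the theory of random resistor networks [19]. Take an $n\times n$ array of sites in the $(e_1,e_2)$ plane.

Consider self-avoiding chains from its top to its bottom, with diagonal moves allowed. There are at most $n8^k$ chains of $k$ sites, and $k\ge n$. By Lemma 1, a given chain has at least half of its sites bad with probability at most $2^k2^{-5k}$. The probability that any such chain exists is therefore at most $n\sum_{k\ge n}2^{-k}$, which tends to zero.

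Any set of sites that separates the left side from the right contains one of these chains. So, with probability tending to one, at least $n/2$ good sites must be removed to cut all left–right crossings by good sites. By Menger's theorem there are then at least $n/2$ disjoint nearest-neighbor crossings by good sites.

Since $|G(\Sigma_v)-e_1\cdot v|\le\|f\|_\infty+1$, the function $G(\Sigma_v)$ changes along each crossing by at least $(n-1)L-2\|f\|_\infty-2$. The array has at most $2n^2$ bonds. For large $n$, the Cauchy–Schwarz inequality gives

$$\sum_{\text{bonds between good sites}}\big(G(\Sigma_{v'})-G(\Sigma_v)\big)^2\ \ge\ \tfrac18\big[(n-1)L-2\|f\|_\infty-2\big]^2 .$$

Take expectations, apply Lemma 4 to each bond, divide by $n^2$ and let $n\to\infty$. This yields

$$\mathcal E(f)\ge e^{-Cp}L^2/16$$

for every bounded $f$. Since $z_s\ge\rho_s$, Eq. (3) gives Eq. (4). ∎

Next we add attraction, which can turn weak polyamorphism into a first-order transition [6].

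**Theorem 2.** *Let $d\ge2$ and $V_{ij}=V^{\rm rep}_{ij}+w_{ij}$. Suppose that $V^{\rm rep}$ is as in Sec. II and is infinite for $r<r_0$ for all pairs, and that $w_{ij}$ has range $\sigma$ and satisfies $|w_{ij}|\le\varepsilon_a$. In every translation-invariant Gibbs state with mole fractions at least $c_*$ and with $k_BT\le P\sigma^d$,*

$$D\ \ge\ \frac{\sigma^2}{t_0}\exp\!\left(-\gamma\,\frac{P\sigma^d+\varepsilon_a}{k_BT}\right),$$

*where $\gamma$ depends only on $d$, $K$, $a/\sigma$, $r_0/\sigma$ and $c_*$.*

*Proof.* Put $p'=p+\beta\varepsilon_a$. The hard cores bound the number of neighbors, so $w$ contributes at most $C\varepsilon_a$ in absolute value to the energy of any particle.

Equation (5) and the upper bound on $z_i$ are unchanged. The inequalities $\rho_i\le z_i$ and $p\le\sum_iz_i$, and the bound on the conditional partition function, each acquire a factor $e^{C\beta\varepsilon_a}$. We can therefore take $\rho_*$ and $\pi_0$ of the form $e^{-Cp'}$, with $z_i\ge\rho_*$. No cube is crowded once $m_0\ge J$. Hence Lemma 1 holds with $q_0=2K/m$ and $\ell\le e^{Cp'}$.

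Define admissibility using $V^{\rm rep}$ alone, so that Lemmas 2 and 3 are unchanged. A state involves at most $C$ holes and mobile particles, so its full energy obeys $H\le C\varepsilon_a$. The right side of Eq. (10) becomes $e^{-C\beta\varepsilon_a}$. The rest of the proof goes through with $p'$ in place of $p$, using $z_s/\rho_s\ge e^{-C\beta\varepsilon_a}$ at the end. ∎

For hard spheres the bound can also be stated in terms of density. Let all contact distances be at least $r_0$. Write $\rho=(1-\theta)\rho_{cp}$, where $\rho_{cp}$ is the close-packing density at the given composition.

**Corollary.** *For hard-sphere mixtures under the hypotheses of Theorem 1,*

$$D\ge\frac{\sigma^2}{t_0}\exp\big[-C\,\theta^{-1}\ln(e/\theta)\big]. \tag{12}$$

*Proof.* Put $\Phi=\sum_i\rho_i\ln z_i$. The entropy density is at most $\sum_i\rho_i(1-\ln\rho_i)\le K$, so the Gibbs variational principle gives $p\le\Phi+K$. If $\Phi\le0$ we are done.

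Otherwise, dilate a densest packing of the same composition to density $(1-\theta/2)\rho_{cp}\ge(1+\theta/2)\rho$. Each particle can then move independently in a ball of radius $\theta/C$. These configurations give

$$p\ge(1+\theta/2)\Phi-C\ln(e/\theta).$$

The two inequalities imply $p\le C\theta^{-1}\ln(e/\theta)$, and Theorem 1 applies. ∎

Finally, we compare the bound with the supply of doubled particles in Jagla's model. There any pair closer than $r_0$ has energy at least $\varepsilon$. By Eqs. (2) and (6), the fraction of particles in such pairs is at most $e^{Cp-\beta\varepsilon}$. By detailed balance, the rate per particle of moves that start or end in such a pair is at most twice this fraction. When $P\sigma^3/\varepsilon$ is below a small constant, this rate is smaller than the right side of Eq. (4), in units $\sigma=t_0=1$, by at least a factor $\tfrac12e^{\beta\varepsilon/2}$. At those pressures the Arrhenius bound holds although hops of doubled particles are exponentially too rare to supply it.

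## IV. DISCUSSION AND CONCLUSIONS

At fixed pressure and composition, every repulsive mixture considered here satisfies

$$k_BT\ln\frac{\sigma^2}{t_0D}\le\gamma P\sigma^d\qquad\text{for all } k_BT\le P\sigma^d .$$

Its equilibrium diffusivity therefore cannot follow a Vogel–Fulcher law down to $T_0>0$, nor a parabolic or any other super-Arrhenius law down to $T=0$. For hard-sphere mixtures, Eq. (12) excludes vanishing diffusivity below close packing. It also excludes a law $\ln D\sim-\theta^{-2}$ at close packing.

This extends the conclusion of Ref. [6] from one model near $P_{cr}$ to the whole class at every pressure. It also changes the interpretation, since neither penetrability nor polyamorphism is needed for fragile diffusion to end. Their role is presumably to lower the barrier enough for the crossover to be seen, but we have not proved this.

The result has definite limits.

- It is a lower bound. It does not establish a fragile range, a limiting value of $E(T)$, or the maximum of $D(P)$.
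- The constant is very large. The construction removes more than $(8\sigma/a)^d$ particles, so it does not locate the crossover at accessible temperatures.
- It needs a finite step $a$ and finitely many species. The Brownian limit and continuous polydispersity are not covered.
- It concerns self-diffusion in equilibrium states, whether fluid, amorphous, crystalline or phase separated. It does not bound the viscosity or the structural relaxation time, and it does not treat metastable liquids.

Within these limits, no equilibrium phase, including an ideal glass if one exists, can make self-diffusion asymptotically slower than an Arrhenius law.
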